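\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill\mbox{$\Box$}\par\medskip}
\newenvironment{proof}{\noindent{\bf Proof:}}{\qed}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1:}}{\qed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\widetilde{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\sh}{sh}

\begin{document}

\title{The Ferrers bound in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the spanning tree formula for Ferrers graphs to an inequality
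for all balanced simplicial complexes. The product of the tree numbers of
the rank-selected subcomplexes, normalized for torsion, is at most the
product of the ridge degrees. We show that equality holds exactly when the
facets form an ample set, and we deduce a product formula for the spanning
trees of these complexes. The results allow vertex weights. They contain
both Ho's theorem on bipartite graphs and the formula of Duval, Kook, Lee
and Martin for color-shifted complexes.
\end{abstract}

\section{Introduction and preliminaries}

Spanning trees connect graph theory with linear algebra and, through the
work of Kalai~\cite{Kalai} and its successors~\cite{Adin,DKM}, with the
topology of simplicial complexes. Their number is a determinant, and
occasionally this determinant factors into local data. Ehrenborg and van
Willigenburg~\cite[Theorem~2.1]{EvW} found such a factorization, with
vertex weights, for Ferrers graphs. If the parts of a Ferrers graph $G$
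have sizes $m$ and $n$, its number of spanning trees satisfies
\begin{equation}
  m \cdot n \cdot \tau(G) = \prod_{v} \deg(v) .
  \label{eq_Ferrers}
\end{equation}
This theorem has since been extended in two directions. Duval, Kook, Lee
and Martin~\cite{DKLM} proved a product formula, conjectured by Aalipour
and Duval, for color-shifted complexes of any dimension. Ho~\cite{Ho}
proved Ehrenborg's conjecture that the left-hand side
of~(\ref{eq_Ferrers}) is at most the right-hand side for every connected
bipartite graph, and showed that only Ferrers graphs give equality. By a
result of Cherkashin and Prozorov this implies a weighted inequality;
see~\cite[Section~5.2]{Ho}.

In this paper we give a common strengthening of these results. We read $m$
and $n$ as the tree numbers of the two color classes of $G$, so that the
left-hand side of~(\ref{eq_Ferrers}) becomes a product over all sets of
colors. First, we prove that in every balanced complex this product is at
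most the product of the degrees of the faces of codimension one
(Theorem~\ref{theorem_bound}). For graphs the proof also sharpens Ho's
bound by an exponential factor with the best possible constant. Second, we
determine all cases of equality (Theorem~\ref{theorem_equality}). From
dimension two on they form a strictly larger class than the color-shifted
complexes, and we obtain a product formula for the whole class. Lastly, we
show that the inequality becomes false if our normalization of torsion is
omitted. The use of sums of projections and majorization is due to Ho. The
main new step is to apply it to the cycle lattices of all rank-selected
subcomplexes at once.

Let $V_1, \ldots, V_r$ be disjoint finite sets, and say that the vertices
in $V_q$ have color $q$. For $Q \subseteq [r] = \{1, \ldots, r\}$ let
$V_Q = \prod_{q \in Q} V_q$. We view the elements of $V_Q$ as sets of
vertices, so $V_\emptyset = \{\emptyset\}$.

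\begin{definition}
A \emph{balanced complex} is a simplicial complex whose set of facets is a
nonempty subset $F$ of $V_{[r]}$. We denote the complex by $F$ as well. Its
\emph{rank-selected subcomplex} $F_Q$ is the projection of $F$ to $V_Q$. A
\emph{ridge} is a face with $r-1$ vertices, and its \emph{degree} is the
number of facets containing it.
\end{definition}

Give each vertex $v$ a positive weight $x_v$, and put
$x_\sigma = \prod_{v \in \sigma} x_v$. The weighted degree of a ridge
$\rho$ is
$$ D(\rho) = \sum_{v \,:\, \rho \cup \{v\} \in F} x_v . $$

All homology is reduced and has integer coefficients. Write
$Z(F) = \HH_{r-1}(F)$ and $H(F) = \HH_{r-2}(F)$. We orient faces by
increasing color. Then $Z(F)$ is the lattice of integer functions on $F$
that sum to zero over the facets containing any given ridge.

A subset $T \subseteq F$ is a \emph{spanning tree} if the complex
consisting of $T$ and all faces of $F$ with fewer than $r$ vertices has
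$\HH_{r-1} = 0$ and has $\HH_{r-2}$ of finite order $h(T)$. Spanning trees
exist if and only if $H(F)$ is finite. In that case
$h(T) = |H(F)| \cdot [\partial \ZZ^F : \partial \ZZ^T]$. Define
$$ \Sigma(F) = \sum_T h(T)^2 \prod_{\sigma \in T} x_\sigma
   \qquad \mbox{and} \qquad
   \Sigma^*(F) = \frac{\Sigma(F)}{|H(F)|^2} , $$
both being zero if there is no spanning tree. The first is the usual
torsion-weighted tree enumerator~\cite{DKM,Kalai}. Both are polynomials
with nonnegative integer coefficients. Let $\tau(F)$ be the value of
$\Sigma(F)$ when all weights are $1$.

These definitions apply to any set of colors, and hence to each $F_Q$. For
one color, $\Sigma$ is the sum of the vertex weights. For no colors, the
complex $\{\emptyset\}$ has $Z = \ZZ$, $H = 0$ and $\Sigma = 1$.

\section{The number of spanning trees}

\begin{theorem}
For every balanced complex $F$ and all positive vertex weights,
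\begin{equation}
  \Sigma(F) \cdot \prod_{Q \subsetneq [r]} \Sigma^*(F_Q)
  \; \leq \;
  \prod_{|\sigma| < r} x_\sigma \cdot \prod_{\rho} D(\rho) ,
  \label{eq_main}
\end{equation}
where $\sigma$ ranges over the faces that are not facets and $\rho$ ranges
over the ridges. In particular, if $H(F_Q)$ is torsion-free for all
$Q \subsetneq [r]$, which is automatic in dimension at most two, then
\begin{equation}
  \prod_{Q \subseteq [r]} \tau(F_Q) \; \leq \; \prod_\rho \deg(\rho) .
  \label{eq_unweighted}
\end{equation}
\label{theorem_bound}
\end{theorem}

For $r = 2$ this is Ho's bound. We begin with an abstract version of the
majorization argument in~\cite[Section~5.1]{Ho}, in which a count of
dimensions replaces the explicit trace identity used there.

\begin{proposition}
Let $X$ be a finite set. Let $S \mapsto U(S)$ be an inclusion-preserving
map from subsets of $X$ to subspaces of a Euclidean space, with
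$\dim U(S) = |S|$. Let $(L_v)$ be a finite family of sets with union $X$,
let $x_v > 0$, and let $P_v$ be the orthogonal projection of $U(X)$ onto
$U(L_v)$. Put
$$ M = \sum_v x_v P_v , \qquad
   a_\rho = \sum_{v \,:\, \rho \in L_v} x_v , \qquad
   \varepsilon_{uv} = \tr(P_u P_v) - |L_u \cap L_v| , $$
and $w = \sum_v x_v$. Then $\varepsilon_{uv} \geq 0$ and
\begin{equation}
  \det M \leq
  \exp\Bigl( - \frac{1}{2w^2} \sum_{u,v} x_u x_v \varepsilon_{uv} \Bigr)
  \cdot \prod_{\rho \in X} a_\rho .
  \label{eq_projections}
\end{equation}
Moreover, $\det M = \prod_\rho a_\rho$ if and only if all the
$\varepsilon_{uv}$ vanish.
\label{proposition_projections}
\end{proposition}
\begin{proof}
For orthogonal projections $P$ and $P'$ we have
$\tr(PP') = \sum_i \|P' e_i\|^2$, where $(e_i)$ is any orthonormal basis of
the range of $P$. Hence $\tr(PP')$ is at least the dimension of the
intersection of the two ranges. If the ranges are $U(S)$ and $U(S')$, this
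intersection contains $U(S \cap S')$, so the trace is at least
$|S \cap S'|$. In particular $\varepsilon_{uv} \geq 0$.

Number the elements of $X$ so that $a_1 \geq \cdots \geq a_N$, and let
$\lambda_1 \geq \cdots \geq \lambda_N$ be the eigenvalues of $M$. Let $P$
be the projection onto $U(S)$ for $S = \{1, \ldots, k\}$. By Ky Fan's
maximum principle,
$$ \lambda_1 + \cdots + \lambda_k \geq \tr(PM)
   \geq \sum_v x_v \cdot |S \cap L_v| = a_1 + \cdots + a_k , $$
with equality for $k = N$. Thus $\lambda$ majorizes $a$. We also have
$$ \delta := \sum_i \lambda_i^2 - \sum_i a_i^2
   = \sum_{u,v} x_u x_v \varepsilon_{uv} . $$
If $M$ is singular then~(\ref{eq_projections}) is clear. Otherwise all
$\lambda_i$ and $a_i$ lie in $(0,w]$, where $\phi(y) = \log y + y^2/(2w^2)$
is concave. Karamata's inequality gives
$\sum \phi(\lambda_i) \leq \sum \phi(a_i)$, which
is~(\ref{eq_projections}).

It remains to show that $\delta = 0$ implies $\lambda = a$. Summation by
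parts gives $\sum a_i (\lambda_i - a_i) \geq 0$, and therefore
$\sum (\lambda_i - a_i)^2 = \delta - 2 \sum a_i (\lambda_i - a_i)
\leq \delta$.
\end{proof}

We next construct the subspaces. Give
$E = \bigoplus_{Q \subseteq [r]} \RR^{V_Q}$ the inner product
$\langle f, g \rangle = \sum_\sigma f(\sigma) g(\sigma) / x_\sigma$.
Functions are always extended by zero. For $S \subseteq V_{[r]}$ define the
lattice
$$ \Lambda(S) = \bigoplus_{Q \subseteq [r]} Z(S_Q) \subseteq E , $$
where every summand is zero if $S$ is empty.

\begin{proposition}
There is an inclusion-preserving map $S \mapsto U(S)$ from subsets of
$V_{[r]}$ to subspaces of $E$ such that $\dim U(S) = |S|$ and
$Z(S) \subseteq U(S) \subseteq \RR\Lambda(S)$. In particular,
$\rank \Lambda(S) \geq |S|$.
\label{proposition_U}
\end{proposition}
\begin{proof}
List the subsets $Q_1, \ldots, Q_N$ of $[r]$ by weakly increasing size. For
$f \in \RR^S$ define the marginal $\mu_i f$ on $V_{Q_i}$ by
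$\mu_i f(\sigma) = \sum_{\eta \supseteq \sigma} f(\eta)$. Put
$$ K_i = \{ f \in \RR^S \: : \: \mu_j f = 0 \mbox{ for all } j < i \}
   \qquad \mbox{and} \qquad
   U(S) = \bigoplus_{i=1}^N \mu_i(K_i) . $$
This space grows with $S$. Since $\mu_i(K_i) \cong K_i / K_{i+1}$,
$K_1 = \RR^S$ and $K_{N+1} = 0$, its dimension is $|S|$. Every proper
subset of $Q_i$ precedes $Q_i$ in the list, so
$\mu_i(K_i) \subseteq \RR Z(S_{Q_i})$. Finally $\mu_N(K_N) = \RR Z(S)$.
\end{proof}

Our inductions remove the last color, and we fix notation for this. Let
$r \geq 1$ and $X = F_{[r-1]}$. The letters $u$ and $v$ range over the
vertices of color $r$ that occur in $F$. The link of $v$ is
$$ L_v = \{ \rho \in X \: : \: \rho \cup \{v\} \in F \} , $$
and its rank-selected subcomplexes are denoted $L_{v,Q}$. The links cover
$X$. Using the spaces $U(S)$ for the colors $[r-1]$,
Proposition~\ref{proposition_projections} attaches to $F$ projections
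$P_v$, an operator $M$ and numbers $\varepsilon_{uv}$. Here
$a_\rho = D(\rho)$.

For $Q \subseteq [r-1]$ write $Q^+ = Q \cup \{r\}$ and $k = |Q|$. The
relative chain complex of $(F_{Q^+}, F_Q)$ is the direct sum of the
augmented chain complexes of the $L_{v,Q}$, shifted by one. Hence the long
exact sequence of this pair is
\begin{equation}
\begin{split}
  0 \to Z(F_{Q^+}) & \to \bigoplus_v Z(L_{v,Q})
    \xrightarrow{\; s_Q \;} Z(F_Q) \to \HH_{k-1}(F_{Q^+}) \\
  & \to \bigoplus_v \HH_{k-2}(L_{v,Q}) \to \HH_{k-2}(F_Q)
    \to \HH_{k-2}(F_{Q^+}) \to \cdots ,
\end{split}
\label{eq_exact}
\end{equation}
where, after a change of sign if necessary, $s_Q$ adds up its arguments.
The direct sum of the maps $s_Q$ is the addition map
$s : \bigoplus_v \Lambda(L_v) \to \Lambda(X)$. Identifying a face $\sigma$
of $L_v$ with $\sigma \cup \{v\}$, we have the orthogonal decomposition
\begin{equation}
  \Lambda(F) = \Lambda(X) \oplus \ker s .
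  \label{eq_split}
\end{equation}

Call $F$ \emph{Cohen--Macaulay} if $\HH_j(F_Q)$ is finite for all $Q$ and
all $j < |Q| - 1$. This property clearly passes to each $F_Q$. It agrees
with the usual Cohen--Macaulay property over $\QQ$, by Stanley's
rank-selection theorem~\cite{Stanley} in one direction and by Reisner's
criterion and the next proposition in the other. That proposition belongs
to the standard theory of balanced complexes, but we prove it in the form
we need.

\begin{proposition}
For a balanced complex $F$ the following are equivalent:
\begin{itemize}
\item[(i)] $F$ is Cohen--Macaulay,
\item[(ii)] $H(F_Q)$ is finite for every $Q \subseteq [r]$,
\item[(iii)] $\rank \Lambda(F) = |F|$, that is, $U(F) = \RR\Lambda(F)$,
\item[(iv)] either $r = 0$, or every link $L_v$ is Cohen--Macaulay and
$\coker s$ is finite.
\end{itemize}
\label{proposition_CM}
\end{proposition}
\begin{proof}
All four conditions hold when $r = 0$, and we induct on $r$. Clearly (i)
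implies (ii). If (ii) holds then~(\ref{eq_exact}) shows that $\coker s_Q$
and $H(L_{v,Q})$ are finite, which gives (iv). By~(\ref{eq_split}),
$$ \rank \Lambda(F) = \sum_v \rank \Lambda(L_v) + \rank \coker s . $$
Since $\rank \Lambda(L_v) \geq |L_v|$ and $\sum_v |L_v| = |F|$, conditions
(iii) and (iv) are equivalent.

Now assume (iv). Then $\RR\Lambda(X) = \sum_v U(L_v) \subseteq U(X)$, so
$X$ is Cohen--Macaulay by induction. Let $j < k$ in~(\ref{eq_exact}). The
map into $\HH_j(F_{Q^+})$ has finite image: the image is $\coker s_Q$ for
$j = k-1$, and the domain is finite for $j < k-1$. The next group
$\bigoplus_v \HH_{j-1}(L_{v,Q})$ is finite too. Hence $\HH_j(F_{Q^+})$ is
finite and (i) follows.
\end{proof}

Let $\disc \Gamma$ denote the Gram determinant of a basis of a lattice
$\Gamma$. Suppose that $\varphi$ is a surjective linear map of Euclidean
spaces, that $\Gamma$ is a lattice of full rank in its domain, and that
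$\varphi(\Gamma)$ is a lattice. Then
\begin{equation}
  \disc(\Gamma \cap \ker \varphi) \cdot \disc \varphi(\Gamma)
  = \disc \Gamma \cdot \det(\varphi \varphi^*) .
  \label{eq_lattice}
\end{equation}
To see this, extend a basis of $\Gamma \cap \ker \varphi$ to a basis of
$\Gamma$ and project the new vectors onto $(\ker \varphi)^\perp$. On that
space $\varphi$ multiplies squared volumes by $\det(\varphi \varphi^*)$.

For a Cohen--Macaulay complex $F$ define
\begin{gather*}
  t(F) = \prod_{Q \subseteq [r]} \; \prod_{j < |Q|-1}
         |\HH_j(F_Q)|^{(-1)^{|Q|-j}} , \\
  \Phi(F) = t(F)^2 \cdot \disc \Lambda(F) \cdot
            \prod_{\sigma \in F} x_\sigma ,
  \qquad \qquad
  \Pi(F) = \prod_\rho D(\rho) .
\end{gather*}
These quantities do not depend on the order of the colors, and they equal
$1$ when $r = 0$.

\begin{proposition}
Let $F$ be Cohen--Macaulay and $r \geq 1$. Then $t(F)$ is an integer with
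$t(F) \geq |H(F)|$, and
\begin{align}
  t(F)^2 \cdot \prod_{Q \subseteq [r]} \Sigma^*(F_Q)
    & = \Phi(F) \cdot \prod_{|\sigma| < r} x_\sigma ,
    \label{eq_trees} \\
  \frac{\Phi(F)}{\Pi(F)}
    & = \frac{\det M}{\prod_{\rho \in X} D(\rho)} \cdot
        \prod_v \frac{\Phi(L_v)}{\Pi(L_v)} .
    \label{eq_recursion}
\end{align}
\label{proposition_recursion}
\end{proposition}
\begin{proof}
We first recall how the cycle lattice counts trees;
compare~\cite{DKM_cuts}. Write a basis of $Z(F)$ as the rows of a matrix,
and consider its maximal minor on a set of columns $F \setminus T$. This
minor is nonzero exactly when the group
$\ZZ^F / (Z(F) + \ZZ^T) \cong \partial \ZZ^F / \partial \ZZ^T$ is finite,
that is, when $T$ is a spanning tree. Its absolute value is then the order
$h(T)/|H(F)|$ of this group. The Cauchy--Binet formula gives
$$ \Sigma^*(F) = \disc Z(F) \cdot \prod_{\sigma \in F} x_\sigma . $$
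Multiplying the corresponding identities for all $F_Q$
proves~(\ref{eq_trees}).

Let $c = |\coker s|$. Truncate~(\ref{eq_exact}) so that it begins with
$0 \to \coker s_Q \to \HH_{k-1}(F_{Q^+})$. All its groups are then finite,
so the alternating product of their orders is $1$. Multiplying over
$Q \subseteq [r-1]$ we obtain
$$ t(F) = c \cdot \prod_v t(L_v) . $$
The sequence for $Q = [r-1]$ also gives
$|H(F)| \leq c \cdot \prod_v |H(L_v)|$. The assertions about $t(F)$ follow
by induction.

In~(\ref{eq_split}) an element $(z_v)$ of $\bigoplus_v \RR\Lambda(L_v)$ has
squared length $\sum_v \|z_v\|^2 / x_v$. By
Proposition~\ref{proposition_CM} we have $\RR\Lambda(L_v) = U(L_v)$ and
$\RR\Lambda(X) = U(X)$. Hence $s^* z = (x_v P_v z)_v$ and $s s^* = M$. The
image of $s$ has discriminant $c^2 \cdot \disc \Lambda(X)$,
so~(\ref{eq_split}) and~(\ref{eq_lattice}) give
$$ c^2 \cdot \disc \Lambda(F)
   = \det M \cdot \prod_v x_v^{-|L_v|} \disc \Lambda(L_v) . $$
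Multiplying by $\prod_v t(L_v)^2 \cdot \prod_{\sigma \in F} x_\sigma$ yields
$\Phi(F) = \det M \cdot \prod_v \Phi(L_v)$. A ridge of $F$ either lies in
$X$ or consists of a vertex $v$ and a ridge of $L_v$. Thus
$\Pi(F) = \prod_{\rho \in X} D(\rho) \cdot \prod_v \Pi(L_v)$, which
proves~(\ref{eq_recursion}).
\end{proof}

\begin{proofof}{Theorem~\ref{theorem_bound}}
If $F$ is not Cohen--Macaulay then some $F_Q$ has no spanning tree, by
Proposition~\ref{proposition_CM}, and the left-hand side of~(\ref{eq_main})
is zero. Otherwise~(\ref{eq_recursion}),
Proposition~\ref{proposition_projections} and induction on $r$ show that
$\Phi(F) \leq \Pi(F)$. Since
$\Sigma(F) = |H(F)|^2 \cdot \Sigma^*(F) \leq t(F)^2 \cdot \Sigma^*(F)$, the
inequality follows from~(\ref{eq_trees}). For the last assertion, note that
$\Sigma^*(F_Q) = \Sigma(F_Q)$ whenever $H(F_Q)$ is zero or infinite.
\end{proofof}

Keeping the exponential factor in~(\ref{eq_projections}) improves the bound
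already for graphs.

\begin{corollary}
Let $G$ be a connected bipartite graph with nonempty parts of sizes $m$ and
$n$. Let $\kappa$ be the number of induced subgraphs of $G$ consisting of
two disjoint edges. Then
$$ \tau(G) \leq \exp\Bigl( - \frac{\kappa}{m^2 n^2} \Bigr) \cdot
   \frac{1}{mn} \prod_{z \in V_1 \cup V_2} \deg(z) . $$
The statement is false if the exponent is multiplied by any constant
greater than $1$.
\end{corollary}
\begin{proof}
Let $|V_1| = m$, $|V_2| = n$, and set all weights to $1$. Then $t(G) = 1$,
$\Phi(G) = mn \cdot \tau(G)$ and $\Phi(L_v) = \Pi(L_v) = |L_v|$. The
projection $P_v$ is the identity on $\RR^{V_\emptyset}$, and on $\RR^{V_1}$
it projects onto the functions on $L_v$ with sum zero. Writing $a = |L_u|$,
$b = |L_v|$ and $i = |L_u \cap L_v|$, we get Ho's identity
$\tr(P_u P_v) = 1 + i - i/a - i/b + i^2/(ab)$. Hence
$$ \varepsilon_{uv} = \frac{(a-i)(b-i)}{ab}
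   \geq \frac{|L_u \setminus L_v| \cdot |L_v \setminus L_u|}{m^2} . $$
So $\sum_{u,v} \varepsilon_{uv} \geq 2\kappa/m^2$, and the bound follows
from~(\ref{eq_projections}) and~(\ref{eq_recursion}) with $w = n$.

Now delete two disjoint edges from $K_{m,n}$. Then $\kappa = 1$, and $M$ is
$n$ times the identity minus the projections onto two lines. The squared
cosine of the angle between these lines is $(m-1)^{-2}$. Therefore
$\Phi(G)/\Pi(G) = 1 - (m-1)^{-2}(n-1)^{-2}$. Letting $m$ and $n$ tend to
infinity proves the last claim.
\end{proof}

\section{The case of equality and a product formula}

A \emph{box} is a product $B = B_1 \times \cdots \times B_r$ of nonempty
sets $B_q \subseteq V_q$. It is a \emph{cube} if $|B_q| \leq 2$ for all
$q$. A subset $S$ of a cube \emph{shatters} $Q \subseteq [r]$ if
$|S_Q| = 2^{|Q|}$. Let $\sh(S)$ be the number of sets shattered by $S$.

If $S$ shatters $Q$ then $S_Q$ is the boundary of a cross-polytope, and
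$Z(S_Q)$ has rank one. Otherwise $S_Q$ is a proper subcomplex of such a
sphere, and $Z(S_Q) = 0$. Thus Proposition~\ref{proposition_U} contains
Pajor's form of the Sauer--Shelah lemma:
\begin{equation}
  \sh(S) = \rank \Lambda(S) \geq |S| .
  \label{eq_Pajor}
\end{equation}

\begin{definition}
A set $F \subseteq V_{[r]}$ is \emph{ample} if $\sh(F \cap B) = |F \cap B|$
for every cube $B$.
\end{definition}

Ample subsets of a cube are the lopsided sets of Lawrence~\cite{Lawrence};
see~\cite{BCDK}. Ample sets in general Cartesian products are studied by
Chepoi and Maat~\cite{Chepoi_Maat}. We use only the definition above. For
$r = 2$ it forbids an induced pair of disjoint edges, so the ample
complexes of dimension one are the Ferrers graphs.

\begin{theorem}
For a balanced complex $F$ the following are equivalent:
\begin{itemize}
\item[(a)] equality holds in~(\ref{eq_main}) for some positive weights,
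\item[(b)] equality holds in~(\ref{eq_main}) for all weights,
\item[(c)] $F \cap B$ is Cohen--Macaulay or empty for every box $B$,
\item[(d)] $F$ is ample.
\end{itemize}
In this case every $F_Q$ is ample and satisfies $H(F_Q) = 0$.
\label{theorem_equality}
\end{theorem}

For fixed positive weights, call $F$ \emph{tight} if it is Cohen--Macaulay
and $\Phi(F) = \Pi(F)$. This notion is symmetric in the colors. We first
show that it can be tested on two links at a time.

\begin{proposition}
Let $r \geq 1$. A balanced complex $F$ is tight if and only if all the links
$L_v$ are tight and all the numbers $\varepsilon_{uv}$ vanish. Moreover,
the rank-selected subcomplexes of a tight complex are tight.
\label{proposition_tight}
\end{proposition}
\begin{proof}
Every factor on the right-hand side of~(\ref{eq_recursion}) lies in
$[0,1]$. Together with Proposition~\ref{proposition_projections} this shows
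that the conditions are necessary.

Conversely, assume that they hold. By the same two results it is enough to
show that $F$ is Cohen--Macaulay. Fix $Q \subseteq [r-1]$. The links of
$F_{Q^+}$ are the Cohen--Macaulay complexes $L_{v,Q}$. We claim that the
numbers $\varepsilon_{uv}$ attached to $F_{Q^+}$ also vanish.

Let $I = L_u \cap L_v$. For $R \subseteq [r-1]$ let $P_{v,R}$ be the
orthogonal projection of $\RR^{V_R}$ onto $\RR Z(L_{v,R})$. The ranges of
$P_{u,R}$ and $P_{v,R}$ both contain $Z(I_R)$, so
\begin{equation}
  \tr(P_{u,R} P_{v,R}) \geq \rank Z(I_R) .
  \label{eq_component}
\end{equation}
Since $U(L_v) = \RR\Lambda(L_v)$, the left-hand sides sum over all $R$ to
$\tr(P_u P_v) = |I|$. The right-hand sides sum to
$\rank \Lambda(I) \geq |I|$. Hence~(\ref{eq_component}) is an equality for
each $R$, and $I$ is Cohen--Macaulay or empty. The same is then true of
$I_Q$, and we obtain
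$$ \sum_{R \subseteq Q} \tr(P_{u,R} P_{v,R})
   = \rank \Lambda(I_Q) = |I_Q| \leq |L_{u,Q} \cap L_{v,Q}| . $$
As the numbers $\varepsilon_{uv}$ are never negative, the claim follows.

By Proposition~\ref{proposition_projections} the operator $M$ attached to
$F_{Q^+}$ is invertible. Thus the spaces $\RR\Lambda(L_{v,Q})$ span
$U(F_Q)$, which contains $Z(F_Q)$. Taking components in $\RR^{V_Q}$ shows
that $\coker s_Q$ is finite. This holds for every $Q$, so $F$ is
Cohen--Macaulay by Proposition~\ref{proposition_CM}.

We prove the last assertion by induction on $r$. The complex $F_\emptyset$
is tight. After renumbering the colors, any nonempty set of colors has the
form $Q^+$. The links $L_{v,Q}$ are tight by induction, so $F_{Q^+}$ is
tight by the claim and the first assertion.
\end{proof}

The next statement follows from a counting argument that is standard for
lopsided sets.

\begin{proposition}
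Let $F$ be ample, let $u \neq v$, and put $I = L_u \cap L_v$ and
$J = L_u \cup L_v$. Then $I$ and $J$ are ample, and every cube in
$V_{[r-1]}$ that meets both $L_u$ and $L_v$ also meets $I$.
\label{proposition_closure}
\end{proposition}
\begin{proof}
Let $B$ be a cube in $V_{[r-1]}$ and let $S = F \cap (B \times \{u,v\})$.
If $J \cap B$ shatters $Q$ then $S$ shatters $Q$. If $I \cap B$ shatters
$Q$ then $S$ shatters $Q^+$. By~(\ref{eq_Pajor}),
$$ |S| = \sh(S) \geq \sh(J \cap B) + \sh(I \cap B)
   \geq |J \cap B| + |I \cap B| = |S| . $$
Equality in the second inequality shows that $I$ and $J$ are ample.
Equality in the first shows that $S$ shatters no sets other than those
listed. If $B$ meets $L_u$ and $L_v$ then $S$ shatters $\{r\}$. So
$I \cap B$ shatters the empty set, which means that it is nonempty.
\end{proof}

\begin{proposition}
An ample complex $F$ is tight for all positive weights, and $t(F) = 1$.
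\label{proposition_ample}
\end{proposition}
\begin{proof}
We induct on $r$, the case $r = 0$ being clear. The links $L_v$ are ample,
as one sees from the cubes with $B_r = \{v\}$, and hence they are tight.
Clearly $\varepsilon_{vv} = 0$. Fix $u \neq v$ and let $I$ and $J$ be as in
Proposition~\ref{proposition_closure}.

Suppose that a facet of $L_u$ and a facet of $L_v$ agree in the colors $Q$.
The smallest cube containing both meets $I$, in a facet that has the same
vertices in these colors. Therefore $I_Q = L_{u,Q} \cap L_{v,Q}$ for all
$Q$. In particular $I$ is nonempty, and
$$ \Lambda(L_u) \cap \Lambda(L_v) = \Lambda(I) . $$
The induction hypothesis applies to $L_u$, $L_v$, $I$ and $J$. So
$\Lambda(L_u) + \Lambda(L_v)$ has rank $|L_u| + |L_v| - |I| = |J|$, and it
has finite index in $\Lambda(J)$.

For a ridge of $J$, consider the set of vertices that complete it to a
facet of $L_u$, and the corresponding set for $L_v$. These sets are nested,
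since otherwise a cube with two elements would meet $L_u$ and $L_v$ but not
$I$. Hence the corresponding sets for $I$ and $J$ are the same two sets in
some order. It follows that
$\Pi(I) \cdot \Pi(J) = \Pi(L_u) \cdot \Pi(L_v)$. All four complexes are
tight with $t = 1$, so after cancelling monomials we have
\begin{equation}
  \disc \Lambda(I) \cdot \disc \Lambda(J)
  = \disc \Lambda(L_u) \cdot \disc \Lambda(L_v) .
  \label{eq_modular}
\end{equation}

Apply~(\ref{eq_lattice}) to the addition map from the external orthogonal
sum $U(L_u) \oplus U(L_v)$ onto $U(J)$, with no rescaling of the summands
and with $\Gamma = \Lambda(L_u) \oplus \Lambda(L_v)$. The kernel lattice
$\{(z,-z) : z \in \Lambda(I)\}$ has discriminant
$2^{|I|} \cdot \disc \Lambda(I)$. The image lattice has discriminant at
least $\disc \Lambda(J)$. By~(\ref{eq_modular}) the determinant of
$P_u + P_v$ on $U(J)$ is at least $2^{|I|}$.

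Now apply Proposition~\ref{proposition_projections} to the cover
$J = L_u \cup L_v$ with both coefficients equal to $1$. It says that this
determinant is at most $2^{|I|}$, with equality only if
$\varepsilon_{uv} = 0$. Thus $\varepsilon_{uv} = 0$, and $F$ is tight by
Proposition~\ref{proposition_tight}.

Since the weights were arbitrary,~(\ref{eq_trees}) becomes the polynomial
identity
$$ t(F)^2 \cdot \prod_Q \Sigma^*(F_Q)
   = \prod_{|\sigma| < r} x_\sigma \cdot \prod_\rho D(\rho) . $$
The integer $t(F)^2$ divides every coefficient on the left, while the
lexicographically leading coefficient on the right is $1$. Hence
$t(F) = 1$.
\end{proof}

\begin{proofof}{Theorem~\ref{theorem_equality}}
If (a) holds then the proof of Theorem~\ref{theorem_bound} shows that $F$
is tight. The number $\varepsilon_{uv}$ depends only on the two links $L_u$
and $L_v$. So by Proposition~\ref{proposition_tight}, removing all facets
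through a given vertex of color $r$ leaves a tight complex or the empty
set. By symmetry this holds for every color. Hence a tight complex
satisfies (c).

Next, (c) implies (d) by~(\ref{eq_Pajor}) and
Proposition~\ref{proposition_CM}. If (d) holds then
Proposition~\ref{proposition_ample} gives $\Phi(F) = \Pi(F)$ and
$|H(F)| \leq t(F) = 1$, so (b) follows from~(\ref{eq_trees}). Clearly (b)
implies (a).

Finally, under these conditions each $F_Q$ is tight by
Proposition~\ref{proposition_tight}. By the implications just proved it is
ample and has $H(F_Q) = 0$.
\end{proofof}

For a face $\sigma$ and a color $q$ not occurring in $\sigma$, let
$D_q(\sigma)$ be the total weight of the vertices $z \in V_q$ such that
$\sigma \cup \{z\}$ is a face.

\begin{corollary}
The spanning tree enumerator of an ample complex $F$ is
$$ \Sigma(F) = \prod_{|\sigma| < r}
   \Bigl( x_\sigma \cdot \prod_q D_q(\sigma) \Bigr)^{(-1)^{r-1-|\sigma|}} ,
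$$
where $q$ ranges over the colors not occurring in the face $\sigma$.
\label{corollary_formula}
\end{corollary}
\begin{proof}
Theorem~\ref{theorem_equality} gives, for every $Q \subseteq [r]$,
$$ \prod_{R \subseteq Q} \Sigma(F_R)
   = \prod_{R \subsetneq Q} \prod_{\sigma \in F_R} x_\sigma \cdot
     \prod_{q \in Q} \prod_{\sigma \in F_{Q \setminus \{q\}}} D_q(\sigma) .
$$
Raise this identity to the power $(-1)^{r-|Q|}$ and multiply over all $Q$.
\end{proof}

For $r = 2$ this is the weighted formula of Ehrenborg and van Willigenburg.
More generally, $F$ is \emph{color-shifted} if it is an order ideal in
$V_{[r]}$ for some linear orders on the sets $V_q$. An order ideal in a
cube shatters $Q$ exactly when it contains a point that differs from the
minimum precisely in the colors $Q$. Hence color-shifted complexes are
ample. For these complexes $D_q(\sigma)$ is unchanged when we add to
$\sigma$ the least vertex of a missing color other than $q$. So the linear
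factors cancel, except for those of the ridges containing no least vertex,
and we recover the formula of~\cite{DKLM}.

For an example, color the integers by their residues modulo $3$. The strip
with facets $123$, $234$, $345$, $456$ has both sides
of~(\ref{eq_unweighted}) equal to $8$, so it is ample. It is not
color-shifted, since no facet shares a ridge with each of the other three.
Adding the facet $567$ gives the strict inequality $12 < 16$. For this
longer strip $\tau(F) = 1$, while the product in
Corollary~\ref{corollary_formula} equals $3/4$ at unit weights. Thus the
product formula is not itself an upper bound, which is why
Theorem~\ref{theorem_bound} involves all the rank-selected subcomplexes.

When the skeleton of codimension one is complete, these subcomplexes can be
eliminated.

\begin{corollary}
Let $n_q = |V_q|$ and suppose that $F_Q = V_Q$ for all $Q \subsetneq [r]$.
Let $q(\rho)$ be the color missing from the ridge $\rho$. Then
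$$ \tau(F) \leq \prod_{q=1}^r n_q^{\prod_{p \neq q} (n_p - 1)} \cdot
   \prod_\rho \frac{\deg(\rho)}{n_{q(\rho)}} , $$
with equality if and only if $F$ is ample.
\end{corollary}
\begin{proof}
Set all weights to $1$ and divide~(\ref{eq_main}) for $F$ by the
corresponding equality for the ample complex $V_{[r]}$. By
Corollary~\ref{corollary_formula} the first product is $\tau(V_{[r]})$,
which is Adin's formula~\cite{Adin}.
\end{proof}

\section{The role of torsion}

It is tempting to replace $\Sigma^*$ by $\Sigma$
throughout~(\ref{eq_main}). The resulting statement is false.

\begin{proposition}
For every $r > 270$ there is a Cohen--Macaulay balanced complex $F$ with
$r$ colors such that $\prod_Q \tau(F_Q) > \prod_\rho \deg(\rho)$.
\end{proposition}
\begin{proof}
Let $K$ be the poset of nonempty faces of the six-vertex triangulation of
the real projective plane. It has $60$ maximal chains. Let $C$ be a chain
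with $r-2$ elements, and let $F$ be the order complex of $K \times C$,
colored by rank. Then $F$ has $60 \binom{r-1}{2}$ facets, and it
triangulates the product of the projective plane and a simplex. This is a
manifold with boundary whose reduced rational homology vanishes. By
Munkres' topological criterion~\cite{Munkres} it is Cohen--Macaulay over
$\QQ$, and by~\cite{Stanley} so are its rank-selected subcomplexes. In
particular $\tau(F_Q) \geq 1$ for all $Q$.

Since $F$ is a manifold, each ridge has degree at most $2$. Deleting from a
maximal chain an element that is both preceded and followed by a step in
$C$ gives a ridge of degree $1$. A maximal chain has only two steps in $K$,
so each facet has at most six ridges of degree $2$. Therefore
$$ \prod_\rho \deg(\rho) \leq 2^{3|F|} = 2^{180 \binom{r-1}{2}} . $$

For $|Q| \geq 3$ the groups $\HH_0(L_{v,Q})$ in~(\ref{eq_exact}) are finite
and free, hence zero. So adding a color to $Q$ induces a surjection on
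$\HH_1$. For $|Q| = 3$ it follows that $H(F_Q)$ maps onto
$\HH_1(F) = \ZZ/2\ZZ$, and thus $\tau(F_Q) \geq 4$. This gives
$\prod_Q \tau(F_Q) \geq 2^{2\binom{r}{3}}$. Finally,
$2\binom{r}{3} = \frac{2r}{3} \binom{r-1}{2} > 180 \binom{r-1}{2}$.
\end{proof}

\section{Concluding remarks}

The right-hand side of~(\ref{eq_unweighted}) counts the functions that send
each ridge to a facet containing it. For graphs these are the permissible
functions of~\cite[Section~3]{EvW}, and the left-hand side counts the
vertebrates defined there. Is there a combinatorial proof of
Theorem~\ref{theorem_bound}? It cannot be a weight-preserving injection.
For the cycle of length six, the monomial $\prod_v x_v^2$ has coefficient
$6$ on the left of~(\ref{eq_main}) and $4$ on the right.

When $F$ is not Cohen--Macaulay the left-hand side of~(\ref{eq_main})
vanishes, just as it does for a disconnected graph. From dimension two on
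such a complex may still have spanning trees. What is the best bound on
$\tau(F)$ in that case? Similarly, is there a bound for complexes that are
not balanced which is attained by all shifted complexes?

Finally, Ehrenborg and van Willigenburg also determined the number of
Hamiltonian paths and the chromatic polynomial of a Ferrers graph. Do these
results have analogues for ample complexes?

\begin{thebibliography}{99}

\bibitem{Adin}
{\sc R.\ M.\ Adin,} Counting colorful multi-dimensional trees,
{\it Combinatorica} {\bf 12} (1992), 247--260.

\bibitem{BCDK}
{\sc H.-J.\ Bandelt, V.\ Chepoi, A.\ Dress and J.\ Koolen,} Combinatorics
of lopsided sets, {\it European J.\ Combin.} {\bf 27} (2006), 669--689.

\bibitem{Chepoi_Maat}
{\sc V.\ Chepoi and M.\ Maat,} Ample sets in Cartesian products,
arXiv:2607.04014 (2026).

\bibitem{DKM}
{\sc A.\ M.\ Duval, C.\ J.\ Klivans and J.\ L.\ Martin,} Simplicial
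matrix-tree theorems, {\it Trans.\ Amer.\ Math.\ Soc.} {\bf 361} (2009),
6073--6114.

\bibitem{DKM_cuts}
{\sc A.\ M.\ Duval, C.\ J.\ Klivans and J.\ L.\ Martin,} Cuts and flows of
cell complexes, {\it J.\ Algebraic Combin.} {\bf 41} (2015), 969--999.

\bibitem{DKLM}
{\sc A.\ M.\ Duval, W.\ Kook, K.-J.\ Lee and J.\ L.\ Martin,} Simplicial
effective resistance and enumeration of spanning trees, arXiv:2206.02182
(2022).

\bibitem{EvW}
{\sc R.\ Ehrenborg and S.\ van Willigenburg,} Enumerative properties of
Ferrers graphs, {\it Discrete Comput.\ Geom.} {\bf 32} (2004), 481--492;
arXiv:0706.2918.

\bibitem{Ho}
{\sc B.\ S.\ Ho,} The Ferrers bound for spanning trees in bipartite graphs,
arXiv:2603.17997 (2026).

\bibitem{Kalai}
{\sc G.\ Kalai,} Enumeration of $\QQ$-acyclic simplicial complexes,
{\it Israel J.\ Math.} {\bf 45} (1983), 337--351.

\bibitem{Lawrence}
{\sc J.\ Lawrence,} Lopsided sets and orthant-intersection by convex sets,
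{\it Pacific J.\ Math.} {\bf 104} (1983), 155--173.

\bibitem{Munkres}
{\sc J.\ R.\ Munkres,} Topological results in combinatorics,
{\it Michigan Math.\ J.} {\bf 31} (1984), 113--128.

\bibitem{Stanley}
{\sc R.\ P.\ Stanley,} Balanced Cohen--Macaulay complexes,
{\it Trans.\ Amer.\ Math.\ Soc.} {\bf 249} (1979), 139--157.

\end{thebibliography}

\end{document}
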